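\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\nH}{\nabla_H}

\begin{document}

\title[The isoperimetric problem for graphs over a ball]
{An elementary solution of the isoperimetric problem for graphs over a ball in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}

In Euclidean space the only sets of least perimeter for their volume are the balls \cite{DG}. Pansu \cite{P} conjectured that in the Heisenberg group this role belongs to certain solids of revolution, now called bubble sets. Danielli, Garofalo and Nhieu \cite{DGN1} obtained one of the first results in this direction, for competitors which are enclosed by two graphs over a ball and need have no symmetry. Our purpose is to give a short proof of their theorem. The lower bound for the perimeter, the uniqueness of the minimizer and the comparison of different radii will all follow from one integration by parts in the radial variable.

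The Heisenberg group $\Hn$ is $\R^{2n}\times\R$, with points $(z,t)=(x,y,t)$ and product
\[
(z,t)(z',t')\ =\ \Big(z+z',\ t+t'+\tfrac12\big(\langle x,y'\rangle-\langle x',y\rangle\big)\Big).
\]
It carries the left-invariant vector fields
\[
X_i=\frac{\p}{\p x_i}-\frac{y_i}{2}\frac{\p}{\p t},\qquad
X_{n+i}=\frac{\p}{\p y_i}+\frac{x_i}{2}\frac{\p}{\p t},\qquad i=1,\dots,n,
\]
and the dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. We write $Q=2n+2$ for the homogeneous dimension, $|E|$ for Lebesgue measure, and $P_H(E;\Hn)$ for the $H$-perimeter, whose definition is given in Section \ref{S:prelim}.

Let $B_\rho=\{z\in\R^{2n}\mid |z|<\rho\}$. We denote by $\mathcal E_1$ the family of all sets
\begin{equation}\label{E}
E\ =\ \{(z,t)\in\Hn\mid z\in B_\rho,\ -v(z)<t<u(z)\},
\end{equation}
where $\rho>0$ is arbitrary and
\[
u,v\in C^1(B_\rho)\cap C(\overline B_\rho),\qquad u=v=0\ \text{ on }\p B_\rho,\qquad u+v>0\ \text{ in }B_\rho .
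\]
The class $\mathcal E$ of \cite{DGN1} consists of those domains in $\mathcal E_1$ for which, in addition, $u$ and $v$ are non-negative, belong to $C^2(B_\rho)$, and have the same integral. (For non-negative functions, $u+v>0$ says that there is no common zero.) The bubble sets are the dilates $E_R=\delta_R(E_o)$ of
\begin{equation}\label{uo}
E_o=\{|z|<1,\ |t|<u_o(z)\},\qquad
u_o(z)=\frac{\pi}{8}+\frac{|z|}{4}\sqrt{1-|z|^2}-\frac14\sin^{-1}|z| .
\end{equation}
The following statement contains Theorem 1.1 of \cite{DGN1}.

\begin{thrm}\label{T:main}
Given $V>0$, put
\begin{equation}\label{R}
R\ =\ \left(\frac{(Q-2)\,\Gamma\left(\frac{Q+2}{2}\right)\Gamma\left(\frac{Q-2}{2}\right)}
{\pi^{\frac{Q-1}{2}}\,\Gamma\left(\frac{Q+1}{2}\right)}\right)^{1/Q}V^{1/Q}.
\end{equation}
Then $E_R\in\mathcal E$ and $|E_R|=V$. Every $E\in\mathcal E_1$ with $|E|=V$, and in particular every such $E\in\mathcal E$, satisfies
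\[
P_H(E;\Hn)\ \geq\ P_H(E_R;\Hn),
\]
with equality only for $E=E_R$. The characteristic points of $\p E_R$ are $(0,\pm\pi R^2/8)$. Near them $\p E_R$ is $C^2$ but not $C^3$, and elsewhere it is real-analytic. Its $H$-mean curvature is the constant $(Q-2)/R$.
\end{thrm}

In scale invariant form this gives the sharp inequality of \cite[Theorem 1.4]{DGN1}.

\begin{thrm}\label{T:ineq}
If $E$ is a left-translate of a set in $\mathcal E_1$, then
\[
|E|^{\frac{Q-1}{Q}}\ \leq\ C_Q\,P_H(E;\Hn),\qquad
C_Q=\frac{(Q-1)\,\Gamma\left(\frac Q2\right)^{\frac2Q}}
{Q^{\frac{Q-1}{Q}}(Q-2)\,\Gamma\left(\frac{Q+1}{2}\right)^{\frac1Q}\pi^{\frac{Q-1}{2Q}}}.
\]
Equality holds exactly for the left-translates of the bubble sets.
\end{thrm}

Let us place these results among the known ones. Isoperimetric sets exist by a theorem of Leonardi and Rigot \cite{LR}. They were identified with the bubble sets in $\mathbb H^1$ assuming $C^2$ regularity \cite{RR} or convexity \cite{MR}, and in $\Hn$ assuming axial symmetry \cite{Mo1}. In two recent preprints Chen, Kao and Lien \cite{CKL1}, \cite{CKL2} present a proof of Pansu's conjecture with no restriction on the competitors. It rests on elliptic approximation, regularity theory and second variation estimates. None of these results is used here.

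The argument in \cite{DGN1} solves an Euler--Lagrange equation, establishes the convexity of a functional with the help of Balogh's theorem on characteristic sets \cite{B}, and derives uniqueness from a transport equation. The simplest earlier proof known to us, and the closest to ours, is the calibration of Ritor\'e \cite{R}; see also \cite[Section 4.5]{Mo2} and the quantitative refinement \cite{FLM}. Ritor\'e treats sets of finite perimeter which contain a horizontal disk and lie in the cylinder over it. That generality, which we do not pursue, accounts for his use of geometric measure theory and of the regularity theorem in \cite{MV}. When it is set aside, three geometric steps remain. We replace each of them by an application of the same calculus identity, Lemma \ref{L:key}, to a suitable function $f$ on the unit ball.

\begin{itemize}
\item[(a)] In \cite{R} the cylinder is foliated by translates of a half-bubble, and the divergence theorem is applied to the horizontal normal of the leaves, cut off near the axis. We use the Cauchy--Schwarz inequality and take $f=u$.
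\item[(b)] In \cite{R} the case of equality is settled by following characteristic curves, which are first shown to be geodesics joining the poles. We take $f=(u-u_o)^2$ and read off $\int f=0$.
\item[(c)] In \cite{R} one passes from the bubble with the radius of $E$ to the bubble with the volume of $E$ by a minimization over all bubbles, which relies on their being stationary. We take $f=|z|\sqrt{1-|z|^2}-2u_o$, and what is left is the inequality $(Q-1)s^Q+1\geq Qs^{Q-1}$.
\end{itemize}

Thus no foliation, cut-off, variation formula or geodesic is needed. Several ingredients are nevertheless due to others. The plan of proving first a lower bound which is affine in the volume is that of \cite{R}, and the unit vector in our Cauchy--Schwarz inequality is Ritor\'e's calibration, viewed in $\R^{2n}$. Step (b) is an explicit instance of an idea of Cheng, Hwang, Malchiodi and Yang \cite{CHMY}, \cite{CHY}, whose uniqueness theorems for graphs exploit the non-zero divergence of the rotated field $(\nabla u+z^\perp/2)^\perp$, where $z^\perp=(y,-x)$. The relation between $|E_o|$ and $P_H(E_o;\Hn)$ found in step (c) is, for $n=1$, a case of the Minkowski formula in \cite{RR}.

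Section \ref{S:prelim} contains the definitions and the local properties of $\p E_o$. The whole minimization argument is in Section \ref{S:proof}.

\section{\textbf{The $H$-perimeter and the bubble sets}}\label{S:prelim}

For $z=(x,y)$ we write $r=|z|$ and $z^\perp=(y,-x)$, so that $\langle z,z^\perp\rangle=0$, $|z^\perp|=r$, and
\[
\nH\phi\ =\ (X_1\phi,\dots,X_{2n}\phi)\ =\ \nabla_z\phi-\tfrac12\,\phi_t\,z^\perp .
\]
The $H$-perimeter of a measurable set $E$ in an open set $\Om\subset\Hn$ is
\[
P_H(E;\Om)\ =\ \sup\Big\{\int_E\sum_{i=1}^{2n}X_i\zeta_i\ dz\,dt\ \Big|\ \zeta\in C^1_0(\Om;\R^{2n}),\ |\zeta|\leq1\Big\}.
\]
It increases with $\Om$. A change of variables shows that $|E|$ and $P_H(E;\Hn)$ are invariant under left-translations, and that
\begin{equation}\label{scale}
|\delta_\lambda E|=\lambda^Q|E|,\qquad P_H(\delta_\lambda E;\Hn)=\lambda^{Q-1}P_H(E;\Hn).
\end{equation}
We need one standard consequence of the divergence theorem, see \cite{CDG}, \cite{Mo2}. Suppose that near each point of $\p E\cap\Om$ one has $E=\{\phi<0\}$, with $\phi\in C^1$ and $\nabla\phi\neq0$. Then
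\begin{equation}\label{area}
P_H(E;\Om)\ =\ \int_{\p E\cap\Om}\frac{|\nH\phi|}{|\nabla\phi|}\,d\sigma ,
\end{equation}
where $\nabla$ and $\sigma$ are the Euclidean gradient and surface measure.

\begin{lemma}\label{L:graphs}
If $E\in\mathcal E_1$ is given by \eqref{E}, then
\[
P_H(E;\Hn)\ \geq\ \int_{B_\rho}\Big|\nabla u+\frac{z^\perp}{2}\Big|\,dz\ +\ \int_{B_\rho}\Big|\nabla v-\frac{z^\perp}{2}\Big|\,dz ,
\]
with equality when $E$ is a $C^1$ domain.
\end{lemma}

\begin{proof}[\textbf{Proof}]
In $\Om=B_\rho\times\R$ the boundary of $E$ consists of two disjoint graphs, with defining functions $\phi=t-u$ and $\phi=-t-v$. On each of them $d\sigma=|\nabla\phi|\,dz$, so by \eqref{area} the right-hand side equals $P_H(E;\Om)$. For a $C^1$ domain \eqref{area} also applies in all of $\Hn$, and the remaining part $\p B_\rho\times\{0\}$ of the boundary is $\sigma$-null.
\end{proof}

A point of $\p E$ is \emph{characteristic} if $\nH\phi$ vanishes there. If $\phi\in C^2$, the \emph{$H$-mean curvature} at a non-characteristic point is
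\[
\mathcal H\ =\ \sum_{i=1}^{2n}X_i\Big(\frac{X_i\phi}{|\nH\phi|}\Big),
\]
which does not depend on the choice of $\phi$. At a characteristic point $\mathcal H$ is defined as the limit of these values, when it exists; see \cite{DGN2}.

Differentiating \eqref{uo} we find
\begin{equation}\label{duo}
\frac{\p u_o}{\p r}\ =\ -\frac{r^2}{2\sqrt{1-r^2}} .
\end{equation}
Hence $u_o$ decreases from $\pi/8$ to $0$ as $r$ goes from $0$ to $1$, its gradient is integrable, and for $0<r<1$
\begin{equation}\label{xi}
\nabla u_o\pm\frac{z^\perp}{2}\ =\ \frac{r}{2\sqrt{1-r^2}}\ \xi^\pm,\qquad
\xi^\pm\ \overset{def}{=}\ -z\pm\sqrt{1-r^2}\ \frac{z^\perp}{r},\qquad |\xi^\pm|=1 .
\end{equation}

\begin{prop}\label{P:reg}
For every $R>0$ the set $E_R$ is a $C^2$ domain belonging to $\mathcal E$, and $\p E_R$ has the characteristic points, regularity and $H$-mean curvature stated in Theorem \ref{T:main}.
\end{prop}

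\begin{proof}[\textbf{Proof}]
The dilation $\delta_R$ preserves regularity and characteristic points and divides $\mathcal H$ by $R$, so let $R=1$. Integrating the power series of \eqref{duo} gives $u_o(z)=\pi/8-|z|^3G(|z|^2)$, with $G$ analytic in $(-1,1)$ and $G(0)=1/6$. Like $|z|^3$, therefore, $u_o$ is $C^2$ but not $C^3$ near $0$. Since $\nabla u_o(0)=0$, the poles $(0,\pm\pi/8)$ are characteristic.

By \eqref{uo}, the rest of $\p E_o$ is described by
\[
|z|=\cos\alpha,\qquad t=\tfrac14(\alpha+\sin\alpha\cos\alpha),\qquad |\alpha|<\pi/2 .
\]
As $dt/d\alpha=\frac12\cos^2\alpha>0$, the angle $\alpha$ is an analytic function of $t$. Thus $\phi=|z|-\cos\alpha(t)$ is an analytic defining function away from the poles, and $\langle\nH\phi,z/r\rangle=1$ shows that no other point is characteristic. In particular $E_o$ is a $C^2$ domain, and $E_o\in\mathcal E$.

For $0<r<1$ we may also use $\phi=\pm t-u_o$. By \eqref{xi}, $\nH\phi/|\nH\phi|=-\xi^\pm$, which is independent of $t$. Every field $g(r)z^\perp$ is divergence free, so $\mathcal H=-\operatorname{div}_z\xi^\pm=2n=Q-2$. This value extends to the equator by continuity, and to the poles by definition.
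\end{proof}

\section{\textbf{Solution of the isoperimetric problem for graphs over a ball}}\label{S:proof}

Let $B=B_1$, and fix one of the two signs $\pm$. In $B\setminus\{0\}$ the vectors $z/r$ and $\tau=\pm z^\perp/r$ are orthonormal. We denote by $f_r$ and $f_\tau$ the derivatives of a function $f$ in these two directions.

\begin{lemma}\label{L:key}
Let $f\in C(\overline B)\cap C^1(B\setminus\{0\})$ vanish on $\p B$, and let $g$ be continuous on $(0,1)$. Then
\[
\int_B\big(rf_r+g(r)f_\tau\big)\,dz\ =\ -2n\int_Bf\,dz ,
\]
provided that the integrand on the left belongs to $L^1(B)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $m(r)=\int_{\mathbb S^{2n-1}}f(r\omega)\,d\omega$. This integral does not change if we replace $\omega$ by its rotation $\omega\cos\theta\pm\omega^\perp\sin\theta$. Differentiating at $\theta=0$, we see that $f_\tau$ has mean zero on each sphere $|z|=r$, $0<r<1$. In polar coordinates the left-hand side is therefore
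\[
\int_0^1r^{2n}m'(r)\,dr\ =\ -2n\int_0^1r^{2n-1}m(r)\,dr\ =\ -2n\int_Bf\,dz .
\]
There are no boundary terms, because $m\in C([0,1])$ and $m(1)=0$.
\end{proof}

The next proposition contains steps (a) and (b) of the introduction. We set
\[
\kappa\ =\ \int_Br\sqrt{1-r^2}\,dz .
\]

\begin{prop}\label{P:main}
If $u\in C^1(B)\cap C(\overline B)$ vanishes on $\p B$, then
\begin{equation}\label{affine}
\int_B\Big|\nabla u\pm\frac{z^\perp}{2}\Big|\,dz\ \geq\ 2n\int_Bu\,dz\ +\ \frac\kappa2 ,
\end{equation}
with equality if and only if $u=u_o$.
\end{prop}

\begin{proof}[\textbf{Proof}]
We may assume $\nabla u\in L^1(B)$, since otherwise the left-hand side is infinite. Let $p=\nabla u\pm z^\perp/2=\nabla u+\frac r2\tau$, and let $\xi=-z+\sqrt{1-r^2}\,\tau$ be the unit vector in \eqref{xi}. In $B\setminus\{0\}$ we have
\[
|p|\ \geq\ \langle p,\xi\rangle\ =\ -\big(ru_r-\sqrt{1-r^2}\,u_\tau\big)+\tfrac12\,r\sqrt{1-r^2}.
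\]
Integrating, and using Lemma \ref{L:key} with $f=u$, we obtain \eqref{affine}. By continuity, equality holds if and only if $p=|p|\,\xi$ throughout $B\setminus\{0\}$. According to \eqref{xi}, this is the case for $u_o$.

Suppose that it is also the case for $u$. Then at each point of $B\setminus\{0\}$ the gradient of $u-u_o$ is a multiple of $\xi$, and so is the gradient of $f=(u-u_o)^2$. The components of $\xi$ along $z/r$ and $\tau$ are $-r$ and $\sqrt{1-r^2}$, whence
\[
rf_r+\frac{r^2}{\sqrt{1-r^2}}\,f_\tau\ =\ 0 .
\]
Lemma \ref{L:key} now gives $\int_B(u-u_o)^2\,dz=0$.
\end{proof}

\begin{lemma}\label{L:const}
One has $2n\,|E_o|=(Q-1)\,\kappa$ and $P_H(E_o;\Hn)=Q\,\kappa$. Explicitly,
\begin{equation}\label{vol}
|E_o|\ =\ \frac{\pi^{\frac{Q-1}{2}}\,\Gamma\left(\frac{Q+1}{2}\right)}
{(Q-2)\,\Gamma\left(\frac{Q+2}{2}\right)\Gamma\left(\frac{Q-2}{2}\right)} .
\end{equation}
\end{lemma}

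\begin{proof}[\textbf{Proof}]
By \eqref{duo}, the function $f=r\sqrt{1-r^2}-2u_o$ satisfies $f_r=\sqrt{1-r^2}$. For this $f$ and $g=0$, Lemma \ref{L:key} reads $\kappa=-2n(\kappa-|E_o|)$, which is the first identity. Since $E_o$ is a $C^1$ domain, the cases of equality in Lemma \ref{L:graphs} and Proposition \ref{P:main} give $P_H(E_o;\Hn)=2n|E_o|+\kappa=Q\kappa$. Finally, \eqref{vol} follows from the first identity and Euler's beta integral,
\[
\kappa\ =\ \frac{2\pi^n}{\Gamma(n)}\int_0^1r^{2n}\sqrt{1-r^2}\,dr\ =\
\frac{\pi^{n+\frac12}\,\Gamma\left(n+\frac12\right)}{2\,\Gamma(n)\,\Gamma(n+2)} .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
By \eqref{R}, \eqref{scale} and \eqref{vol} we have $|E_R|=R^Q|E_o|=V$. In view of Proposition \ref{P:reg}, only minimality and uniqueness remain to be proved.

Let $E\in\mathcal E_1$ lie over $B_\rho$ and have volume $V$, and put $s=R/\rho$. The set $E'=\delta_{1/\rho}(E)\in\mathcal E_1$ has the form \eqref{E} with two functions $u,v$ on the unit ball, and $\int_B(u+v)\,dz=|E'|=s^Q|E_o|$. We apply Lemma \ref{L:graphs}, and then \eqref{affine} to $u$ with the sign $+$ and to $v$ with the sign $-$. Together with Lemma \ref{L:const} this yields
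\begin{equation}\label{chain}
P_H(E';\Hn)\ \geq\ 2n\,|E'|+\kappa\ =\ \kappa\,\big((Q-1)s^Q+1\big)\ \geq\ Q\,\kappa\,s^{Q-1}.
\end{equation}
The last step is the arithmetic-geometric mean inequality for the $Q$ numbers $s^Q,\dots,s^Q,1$. Multiplying by $\rho^{Q-1}$, we conclude that
\[
P_H(E;\Hn)\ \geq\ Q\,\kappa\,R^{Q-1}\ =\ P_H(E_R;\Hn).
\]
If equality holds, then both inequalities in \eqref{chain} are equalities. The first forces $u=v=u_o$, by Proposition \ref{P:main}, and the second forces $s=1$. Thus $E'=E_o$ and $\rho=R$, that is, $E=E_R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ineq}}]
The quotient $|E|^{(Q-1)/Q}/P_H(E;\Hn)$ is unchanged by left-translations and dilations. By Theorem \ref{T:main}, its maximum over $\mathcal E_1$ is attained exactly at the bubble sets. By Lemma \ref{L:const} this maximum is
\[
\frac{|E_o|^{\frac{Q-1}{Q}}}{Q\,\kappa}\ =\ \frac{Q-1}{Q(Q-2)}\ |E_o|^{-\frac1Q}.
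\]
The denominator in \eqref{vol} equals $Q\,\Gamma(Q/2)^2$, so this number is $C_Q$.
\end{proof}

\begin{thebibliography}{CHMY}

\bibitem[B]{B}
Z. M. Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math., \textbf{564}~(2003), 63--83.

\bibitem[CDG]{CDG}
L. Capogna, D. Danielli \& N. Garofalo, \emph{The geometric Sobolev embedding for vector fields and the isoperimetric inequality}, Comm. Anal. Geom., \textbf{2}~(1994), 203--215.

\bibitem[CKL1]{CKL1}
W.-C. Chen, W.-T. Kao \& C.-K. Lien, \emph{The isoperimetric inequality in higher-dimensional Heisenberg groups}, preprint, 2026, arXiv:2610.03905.

\bibitem[CKL2]{CKL2}
\bysame, \emph{The sharp isoperimetric inequality in the first Heisenberg group}, preprint, 2026, arXiv:2610.07632.

\bibitem[CHMY]{CHMY}
J.-H. Cheng, J.-F. Hwang, A. Malchiodi \& P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), \textbf{4}~(2005), 129--177.

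\bibitem[CHY]{CHY}
J.-H. Cheng, J.-F. Hwang \& P. Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann., \textbf{337}~(2007), 253--293.

\bibitem[DGN1]{DGN1}
D. Danielli, N. Garofalo \& D. M. Nhieu, \emph{A partial solution of the isoperimetric problem for the Heisenberg group}, Forum Math., \textbf{20}~(2008), 99--143; arXiv:math/0601412.

\bibitem[DGN2]{DGN2}
\bysame, \emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups}, Adv. Math., \textbf{215}~(2007), 292--378.

\bibitem[DG]{DG}
E. De Giorgi, \emph{Sulla propriet\`a isoperimetrica dell'ipersfera, nella classe degli insiemi aventi frontiera orientata di misura finita}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Nat. Sez. I (8), \textbf{5}~(1958), 33--44.

\bibitem[FLM]{FLM}
V. Franceschi, G. P. Leonardi \& R. Monti, \emph{Quantitative isoperimetric inequalities in $\Hn$}, Calc. Var. Partial Differential Equations, \textbf{54}~(2015), 3229--3239.

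\bibitem[LR]{LR}
G. P. Leonardi \& S. Rigot, \emph{Isoperimetric sets on Carnot groups}, Houston J. Math., \textbf{29}~(2003), 609--637.

\bibitem[Mo1]{Mo1}
R. Monti, \emph{Heisenberg isoperimetric problem. The axial case}, Adv. Calc. Var., \textbf{1}~(2008), 93--121.

\bibitem[Mo2]{Mo2}
\bysame, \emph{Isoperimetric problem and minimal surfaces in the Heisenberg group}, lecture notes, 2014.

\bibitem[MR]{MR}
R. Monti \& M. Rickly, \emph{Convex isoperimetric sets in the Heisenberg group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), \textbf{8}~(2009), 391--415.

\bibitem[MV]{MV}
R. Monti \& D. Vittone, \emph{Sets with finite $\mathbb H$-perimeter and controlled normal}, Math. Z., \textbf{270}~(2012), 351--367.

\bibitem[P]{P}
P. Pansu, \emph{An isoperimetric inequality on the Heisenberg group}, Rend. Sem. Mat. Univ. Politec. Torino, Special Issue (1983), 159--174.

\bibitem[R]{R}
M. Ritor\'e, \emph{A proof by calibration of an isoperimetric inequality in the Heisenberg group $\Hn$}, Calc. Var. Partial Differential Equations, \textbf{44}~(2012), 47--60; arXiv:0803.1313.

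\bibitem[RR]{RR}
M. Ritor\'e \& C. Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb H^1$}, Adv. Math., \textbf{219}~(2008), 633--671.

\end{thebibliography}

\end{document}
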